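\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[colorlinks,allcolors=blue]{hyperref}
\def\R{\mathbb R}
\def\cM{\mathcal M}
\def\cK{\mathcal K}
\def\cZ{\mathcal Z}
\def\ep{\epsilon}
\def\na{\nabla}
\def\De{\Delta}
\def\pa{\partial}
\def\var{\varphi}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{problem*}{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}
\title[Even order systems in supercritical dimensions]{Sharp $L^p$ regularity for even order elliptic systems with antisymmetric potentials in critical and supercritical dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

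\begin{abstract}
Guo, Xiang and Zheng established an $L^p$ theory for the system of de Longueville and Gastel,
\[
\De^{m}u=\sum_{l=0}^{m-1}\De^{l}\langle V_{l},du\rangle+\sum_{l=0}^{m-2}\De^{l}\delta(w_{l}du)+f,
\]
in the critical dimension $2m$. We extend it to every dimension $N\ge 2m$ and every $1<p<\infty$, and we find the exact range of the interior $W^{k,q}$ estimates. Besides the antisymmetry condition on $V_0$, we only assume that the coefficients are small in critical Morrey norms. There is no growth condition on the coefficients, and no Morrey or smallness condition on the solution $u\in W^{m,2}$. This gives the regularity theorem for linear systems in supercritical dimensions asked for by Struwe, by Guo and Xiang, and by Guo, Wang and Xiang. For $m=1$ it removes the Morrey hypothesis on $\na u$ from the theorem of Rivi\`ere and Struwe. The proof uses neither a gauge transformation nor a conservation law.
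\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

\subsection{Motivation}
Rivi\`ere \cite{R07} discovered that the Euler--Lagrange equations of conformally invariant functionals of quadratic growth in the plane take the form $-\De u=\Omega\cdot\na u$ with an antisymmetric $\Omega\in L^2$, and that this structure alone forces $W^{1,2}$ solutions to be continuous. Lamm and Rivi\`ere \cite{LR} found the fourth order analogue. The model of arbitrary even order is due to de Longueville and Gastel \cite{dLG}. With a source term it reads
\begin{equation}\label{eq:system}
\De^{m}u=\sum_{l=0}^{m-1}\De^{l}\langle V_{l},du\rangle+\sum_{l=0}^{m-2}\De^{l}\delta(w_{l}du)+f\qquad\text{in }B_1\subset\R^N,
\end{equation}
where $u\in W^{m,2}(B_1,\R^n)$ and $\delta$ is the divergence. The $w_l$ are matrix valued functions, and the $V_l$ are matrix valued one-forms. For $f=0$ the system contains the equations of polyharmonic maps.

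The critical dimension $N=2m$ is well understood. For $f=0$, solutions are continuous \cite{dLG} and in fact H\"older continuous \cite{GX}. After the cases $m=1$ in \cite{ST} and $m=2$ in \cite{GXZ1}, Guo, Xiang and Zheng \cite{GXZ} proved, for small coefficients and $1<p<\frac{2m}{2m-1}$, that
\begin{equation}\label{eq:GXZ}
\|u\|_{W^{m+1,\frac{2mp}{2m-(m-1)p}}(B_{1/2})}\le C\big(\|f\|_{L^p(B_1)}+\|u\|_{L^1(B_1)}\big),
\end{equation}
together with the optimal H\"older exponent. Guo and Qi \cite{GQ} later treated Morrey data, again for $N=2m$.

Much less is known when $N>2m$.

i) For $m=1$, Rivi\`ere and Struwe \cite{RS} proved H\"older continuity when both $\Omega$ and $\na u$ are small in the Morrey space $M^{2,N-2}$. For solutions with $\na u\in M^{2,N-2}$, Sharp \cite{Sh} obtained $\na^2u\in M^{2p/N,N-2}$ if $N/2<p<N$. An $L^p$ theory for approximate harmonic maps is due to Moser \cite{Mo}. For potentials in the smaller Lorentz space $L^{N,2}$, see Bayer \cite{Ba} and the references there.

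ii) For $m=2$, Struwe \cite{St} proved H\"older continuity under growth conditions, which bound the coefficients pointwise by derivatives of $u$. He asked whether general linear systems can be treated. Guo, Wang and Xiang \cite{GWX} developed an $L^p$ theory for $p>N/4$ under the same growth conditions, and left the linear case open \cite[Problem 1.1]{GWX}.

iii) For general $m$, the extension of the Rivi\`ere--Struwe theory to $N\ge 2m$ is \cite[Problem 1.2]{GX}. To our knowledge it has been solved only for $N=2m$.

This leads to the following question.

\begin{problem*}
Let $N\ge 2m$, and suppose only that the coefficients of \eqref{eq:system} are small in critical Morrey norms and satisfy the antisymmetry condition. Is every $W^{m,2}$ solution regular? Which $L^p$ estimates for $\De^mu=f$ remain true?
\end{problem*}

We answer both parts.

\subsection{Main results}
Throughout, $m\ge1$ and $N\ge 2m$. Let $\cM^k$ be the Sobolev space of order $k\in\mathbb Z$ on $B_1$ built on the Morrey space $M^{2,N-2m}$. We assume
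\begin{equation}\label{eq:coeff}
\begin{gathered}
V_l\in\cM^{2l+1-m}\quad(1\le l\le m-1),\qquad w_l\in\cM^{2l+2-m}\quad(0\le l\le m-2),\\
V_0=\Omega+F,\qquad \Omega\in\cM^{1-m}\big(B_1,so(n)\otimes\wedge^1\R^N\big),\qquad F\in\cK^{2-m},
\end{gathered}
\end{equation}
with $F=0$ if $m=1$. We write $\theta$ for the sum of the norms in \eqref{eq:coeff}.

These spaces are defined in Section \ref{sec:spaces}. The space $\cK$ contains the Morrey version of $L^{\frac{2m}{m+1},1}$. For $N=2m$ we have $\cM^k=W^{k,2}$, so \eqref{eq:coeff} covers the hypotheses of \cite{dLG,GXZ}, where $\Omega=d\eta$. It also covers the setting of \cite{St,GWX}; see Remark \ref{rem:K}.

\begin{theorem}[H\"older continuity]\label{thm:holder}
Let $0<\alpha<1$. There are $\ep,C>0$, depending only on $m,n,N,\alpha$, with the following property. If $\theta\le\ep$, $f\in M^{1,N-2m+\alpha}(B_1)$ and $u\in W^{m,2}(B_1,\R^n)$ is a weak solution of \eqref{eq:system}, then $u\in C^{0,\alpha}(B_{1/2})$ and
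\[
\|u\|_{C^{0,\alpha}(B_{1/2})}\le C\big(\|f\|_{M^{1,N-2m+\alpha}(B_1)}+\|u\|_{L^1(B_1)}\big).
\]
In particular this applies to $f\in L^p$ if $\alpha=2m-N/p\in(0,1)$.
\end{theorem}

Our main result is the following.

\begin{theorem}[Local $L^p$ estimates]\label{thm:main}
Let $1<p<\infty$, $k\in\{1,\dots,m+1\}$ and $q\ge1$ satisfy
\begin{equation}\label{eq:range}
\frac1q\ge\frac1p-\frac{2m-k}{N}\qquad\text{and}\qquad\frac1q>\frac{k-1}{2m}.
\end{equation}
There are $\ep,C>0$, depending only on $m,n,N,p,q$, with the following property. If $\theta\le\ep$, $f\in L^p(B_1)$ and $u\in W^{m,2}(B_1,\R^n)$ is a weak solution of \eqref{eq:system}, then $u\in W^{k,q}(B_{1/2})$ and
\begin{equation}\label{eq:main}
\|u\|_{W^{k,q}(B_{1/2})}\le C\big(\|f\|_{L^p(B_1)}+\|u\|_{L^1(B_1)}\big).
\end{equation}
\end{theorem}

The range is exact. For $n\ge2$, all $m$ and all $N\ge2m$, the conclusion fails if either inequality in \eqref{eq:range} fails, and it fails for $k\ge m+2$. When $N>2m$, the smallness of $\theta$ cannot be dropped. These facts are proved in Section \ref{sec:sharp}.

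Thus $u$ obeys the Calder\'on--Zygmund estimates for $\De^m$ up to the barrier $q=\frac{2m}{k-1}$, which does not depend on the dimension. The case $N=2m$, $k=m+1$ gives \eqref{eq:GXZ}. Taking $f=0$, we obtain the regularity statement sought in \cite{St} and \cite[Problem 1.2]{GX}.

\begin{corollary}
Let $0<\alpha<1$ and $1\le q<2$. If $f=0$ and $\theta\le\ep(m,n,N,\alpha,q)$, then every weak solution $u\in W^{m,2}(B_1,\R^n)$ of \eqref{eq:system} belongs to $C^{0,\alpha}\cap W^{m+1,q}(B_{1/2})$.
\end{corollary}

The theorems appear to be new even for $m=1$ and $N\ge3$. In that case, let $\Omega$ be small in $M^{2,N-2}$, depending on $p$. Then every $W^{1,2}$ solution of $-\De u=\Omega\cdot\na u+f$ with $f\in L^p$ lies in $W^{2,p}(B_{1/2})$ if $1<p<2$, and in $W^{1,Np/(N-p)}(B_{1/2})$ if $1<p<N$.

We do not treat systems of odd order. Nor do we treat the nonlinear estimates beyond the barrier which \cite{Mo,GWX} derive from growth conditions.

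\subsection{Strategy of the proof}
Write \eqref{eq:system} as $Lu=f$. We argue by duality, in three steps.
\begin{enumerate}
\item For smooth coefficients we prove a critical a priori estimate for the adjoint $L^*$. It bounds a test function $\var$ in $W^{m,2}$, and in $L^2(\mu)$ for every density $\mu$ with $\mu(B_r(x))\le r^{N-2m}$. This is the only step that uses antisymmetry. The mollifications $\var_t(x)$ satisfy an ordinary differential equation in $t$. Its one non-integrable term is an infinitesimal rotation, and so does not change $|\var_t(x)|$.
\item We solve $L^*\var=\pa^\gamma g$, up to a bounded error, by a Neumann series in weighted spaces. The weight is built from the coefficients and the data, and behaves like $1/|x|$ in $\R^{2m}$.
\item We mollify the coefficients and test the system with the functions from (2). The estimate from (1) allows us to pass to the limit, although $u$ is only in $W^{m,2}$.
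\end{enumerate}

Several ingredients have precedents. The matrix $A$ in the conservation laws of \cite{R07,LR,dLG} is a bounded solution of the homogeneous adjoint system, and step (1) is a substitute for that bound. Using antisymmetry scale by scale recalls Tao's microlocal gauge for wave maps \cite{Tao}, and the treatment of the remainder recalls the proof of Wente's inequality by Chanillo and Li \cite{CL}. The weights in step (2) come from the proof by Chiarenza and Frasca \cite{CF} of the Fefferman--Phong inequality \cite{Fe}.

Section \ref{sec:prelim} collects the tools, and Section \ref{sec:adjoint} carries out the three steps. Theorems \ref{thm:holder} and \ref{thm:main} are proved in Sections \ref{sec:holder} and \ref{sec:optimal}. We write $\|\cdot\|_s$ for the norm of $L^s(\R^N)$, $s'=s/(s-1)$, and $M$ for the centred Hardy--Littlewood maximal operator.

\section{Preliminaries and auxiliary results}\label{sec:prelim}

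\subsection{Function spaces}\label{sec:spaces}
In the following norms, functions on $B_1$ are extended by zero. Set
\[
\|h\|_{M^{p,s}}^p=\sup_{x\in\R^N,\,r>0}r^{-s}\int_{B_r(x)}|h|^p,\qquad [h]=\|h\|_{M^{1,N-2m}},\qquad \cM=M^{2,N-2m}.
\]
Let $\cZ$ be the set of measurable $Z\ge0$ on $\R^N$ such that
\[
|\{Z>t\}\cap B_r(x)|\le t^{-2m}r^{N-2m}\qquad\text{for all }x\in\R^N,\ r,t>0 .
\]
Integration in $t$ gives
\begin{equation}\label{eq:Z}
\fint_{B_r(x)}Z^\beta\le C_\beta r^{-\beta}\qquad(Z\in\cZ,\ 0<\beta<2m).
\end{equation}
For $m\ge2$ the space $\cK$ is defined by the norm
\[
\|h\|_{\cK}=\|h\|_{M^{\frac{2m}{m+1},N-2m}}+\sup_{Z\in\cZ}\,[hZ^{m-1}].
\]
H\"older's inequality in Lorentz spaces shows that
\[
\|h\|_{\cK}\le C\sup_{x,r}r^{-(N-2m)\frac{m+1}{2m}}\|h\|_{L^{\frac{2m}{m+1},1}(B_r(x))}.
\]

For $k\ge0$, $\cM^k$ consists of the functions on $B_1$ whose derivatives up to order $k$ lie in $\cM$. For $X=\cM$ or $\cK$, the space $X^{-k}$ consists of the distributions $\sum_{|\gamma|\le k}\pa^\gamma b_\gamma$ on $B_1$, normed by $\inf\sum\|b_\gamma\|_X$. Up to an equivalent norm we may use only $|\gamma|=k$. Indeed $b=\pa_1\int_0^2b(\cdot-te_1)\,dt$ in $B_1$, and both norms are translation invariant.

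Test functions will be measured by
\[
\|\var\|_*^2=\sup\Big\{\int|\var|^2\mu\,dx:\ \mu\ge0,\ [\mu]\le1\Big\},\qquad \|\var\|_Y=\|\na^m\var\|_2+\|\var\|_* .
\]
If $\var$ is supported in $B_1$, then $\|\var\|_*\le\|\var\|_\infty$, with equality when $N=2m$. The next lemma is a version of Adams' maximal inequality for Hausdorff content \cite{A88}.

\begin{lemma}\label{lem:max}
For bounded $\var$ we have $\|M\var\|_*\le C\|\var\|_*$.
\end{lemma}
\begin{proof}
Choose a measurable $r(x)>0$ with $(M\var(x))^2\le2\fint_{B_{r(x)}(x)}|\var|^2$, and let $[\mu]\le1$. Then $\int(M\var)^2\mu\le2\int|\var|^2\tilde\mu$, where
\[
\tilde\mu(y)=\int|B_{r(x)}|^{-1}1_{\{|x-y|<r(x)\}}\,\mu(x)\,dx .
\]
For every $r$, the ratio $|B_R(z)\cap B_r(x)|/|B_r|$ is at most $C\min\{1,(R/|x-z|)^N\}$. Hence
\[
\int_{B_R(z)}\tilde\mu\le C\sum_{l\ge0}2^{-lN}(2^lR)^{N-2m}\le CR^{N-2m},
\]
that is, $[\tilde\mu]\le C$.
\end{proof}

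\subsection{Fractional Riesz operators}
Let $I_0$ be the identity. For $0<a<N$ and $h\ge0$ let
\begin{equation}\label{eq:riesz}
I_ah(x)=\int\frac{h(y)\,dy}{|x-y|^{N-a}}=c_{N,a}\int_0^\infty r^a\fint_{B_r(x)}h\ \frac{dr}{r}.
\end{equation}
Splitting the last integral gives Hedberg's inequality \cite{He}: for $\tau>a$,
\begin{equation}\label{eq:hedberg}
\fint_{B_r(x)}h\le\min\{P,Qr^{-\tau}\}\ \text{ for all }r\quad\Longrightarrow\quad I_ah(x)\le CP^{1-a/\tau}Q^{a/\tau}.
\end{equation}
We use three classical facts.
\begin{itemize}
\item (Adams \cite{A75}) If $1<p<2m/a$ and $\frac1{\tilde p}=\frac1p-\frac a{2m}$, then $I_a$ maps $M^{p,N-2m}$ boundedly into $M^{\tilde p,N-2m}$.
\item (Coifman--Rochberg \cite{CR}) If $0<Mh<\infty$ a.e.\ and $0<t<1$, then $M((Mh)^t)\le C_{N,t}(Mh)^t$ a.e. That is, $(Mh)^t$ is an $A_1$ weight.
\item (See \cite[Chapter V]{Stein}.) If $1<s<\infty$ and $\omega\in A_s$, then $M$ and the Riesz transforms are bounded on $L^s(\omega)$, with bounds controlled by the $A_s$ constant. If $\omega\in A_1$, then $\omega$ and $\omega^{1-s}$ belong to $A_s$.
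\end{itemize}

The following lemma contains the Stein--Weiss inequality, which is the model case $E=1/|x|$, $\beta=N$.

\begin{lemma}\label{lem:weight}
Let $0<\beta\le2m$. Let $Z\ge0$, $Z\not\equiv0$, satisfy $\fint_{B_r(x)}Z^\beta\le C_0r^{-\beta}$ on all balls, and put $E=(M(Z^\beta))^{1/\beta}$. Then $E\ge Z$ a.e., and for $0<\tau<\beta$,
\begin{equation}\label{eq:E}
\fint_{B_r(x)}E^\tau\le C\min\{E(x),1/r\}^\tau\qquad\text{for a.e. $x$ and all $r$}.
\end{equation}
If $1<s<\infty$ and $-\beta/s'<a\le b<\beta/s$, then $E^{as}\in A_s$ and
\begin{equation}\label{eq:SW}
\|E^bI_{b-a}h\|_s\le C\|E^ah\|_s .
\end{equation}
All constants depend only on $N$, $C_0$ and the exponents.
\end{lemma}
\begin{proof}
On a ball $B$ of radius $r$ we have $E^\beta\le M(Z^\beta1_{2B})+C_0r^{-\beta}$. The weak $(1,1)$ inequality then gives $\fint_BE^\tau\le Cr^{-\tau}$. The other half of \eqref{eq:E} is the Coifman--Rochberg theorem. If $a\ge0$, then $E^{as}\in A_1$. If $a<0$, then $E^{as}=(E^{-as'})^{1-s}$ with $E^{-as'}\in A_1$. In both cases $E^{as}\in A_s$.

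In \eqref{eq:SW} we may assume $d=b-a>0$. Note that $d<\beta$. By \eqref{eq:hedberg} and \eqref{eq:E},
\[
I_d(E^\tau)\le CE^{\tau-d}\qquad(d<\tau<\beta).
\]
The intervals $(\frac b{s'},\frac{a+\beta}{s'})$ and $(-\frac as,\frac{\beta-b}s)$ are nonempty, and they meet because $b<\beta/s$ and $a>-\beta/s'$. For $\vartheta$ in both, the numbers $\vartheta s'-a$ and $\vartheta s+b$ lie in $(d,\beta)$. Therefore
\[
E^bI_d(E^{-a}E^{\vartheta s'})\le CE^{\vartheta s'},\qquad E^{-a}I_d(E^bE^{\vartheta s})\le CE^{\vartheta s}.
\]
By Schur's test, $E^bI_dE^{-a}$ is bounded on $L^s$.
\end{proof}

In particular we recover the Fefferman--Phong inequality and its Morrey version (compare \cite{Fe,CF,Ol}).

\begin{corollary}\label{cor:FP}
If $Z\in\cZ$, $0\le a<m$ and $G,H\ge0$, then
\[
\|Z^aI_aH\|_2\le C\|H\|_2,\qquad \|Z^aI_aG\|_{\cM}\le C\|G\|_{\cM}.
\]
\end{corollary}
\begin{proof}
Assume $a>0$. The first bound follows from \eqref{eq:Z} and \eqref{eq:SW} with $s=2$ and $2a<\beta<2m$. For the second, fix a ball $B$ of radius $r$ and apply the first bound to $G1_{2B}$. The rest of $G$ contributes at most $Cr^{a-m}\|G\|_{\cM}$ to $I_aG$ on $B$, and $\int_BZ^{2a}\le Cr^{N-2a}$.
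\end{proof}

\begin{remark}\label{rem:K}
Let $m\ge2$. Writing $h=\operatorname{div}\na\De^{-1}h$ and using Adams' theorem, we see that $\cK^{2-m}\subset\cM^{1-m}$ continuously. Hence $\|V_0\|_{\cM^{1-m}}\le C\theta$.

Adams' theorem and Corollary \ref{cor:FP} also give $\|G_1I_{m-1}G_2\|_{\cK}\le C\|G_1\|_{\cM}\|G_2\|_{\cM}$. For $m=2$ it follows that $(|\na^2u|+|\na u|^2)|\na u|$ is locally small in $\cK$ when $|\na^2u|+|\na u|^2$ is small in $\cM$. So, after shrinking the ball, \eqref{eq:coeff} includes the growth conditions of \cite{St,GWX}.
\end{remark}

For $N=2m$ the next lemma follows from H\"older's inequality in Lorentz spaces. For $N>2m$ it replaces that argument.

\begin{lemma}\label{lem:bilinear}
Let $G,H,S,\Phi\ge0$. If $0\le a,b<m$ and $a+b>0$, then
\begin{equation}\label{eq:bil1}
\|I_{2m-a-b}(I_aG\cdot I_bH)\|_*\le C\|G\|_{\cM}\|H\|_2 .
\end{equation}
If $m\ge2$, then
\begin{equation}\label{eq:bil2}
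\|I_{m+1}(S\Phi)\|_*\le C\|S\|_{\cK}\|\Phi\|_* .
\end{equation}
\end{lemma}
\begin{proof}
By duality it suffices to integrate the two potentials against $\nu=g\mu$, where $[\mu]\le1$ and $g\ge0$ is bounded, has compact support and satisfies $\int g^2\mu=1$. Put
\[
W(x)=\sup_{r>0}r^{2m-N}\int_{B_r(x)}\nu,\qquad Z=(M\nu/W)^{1/(2m)}.
\]
Then $0<W\le\|g\|_\infty$, and \eqref{eq:hedberg} gives
\begin{equation}\label{eq:factor}
I_c\nu\le CWZ^{2m-c}\qquad(0<c<2m).
\end{equation}

We claim that $\|W\|_*\le C$. Let $[\mu']\le1$. A compact subset of $\{W>t\}$ is covered by the triples of finitely many disjoint balls $B_l$ whose radii satisfy $r_l^{N-2m}<t^{-1}\int_{B_l}g\mu$. Hence $\int_{\{W>t\}}\mu'\le3^Nt^{-1}\int g\mu$. Thus the sublinear map $g\mapsto W$ is of weak type $(1,1)$ and of type $(\infty,\infty)$ from $\mu\,dx$ to $\mu'dx$. The claim follows by Marcinkiewicz interpolation.

Next we claim that $Z/C\in\cZ$. On a ball $B$ of radius $r$ we have
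\[
W\ge(3r)^{2m-N}\int_{2B}\nu,\qquad M\nu\le M(\nu1_{2B})+Cr^{-2m}W.
\]
So
\[
Z^{2m}\le Cr^{N-2m}\frac{M(\nu1_{2B})}{\int_{2B}\nu}+Cr^{-2m}\qquad\text{on }B,
\]
where the first term is absent if $\nu=0$ on $2B$. Both terms have weak $L^1(B)$ norm at most $Cr^{N-2m}$, which proves the claim.

Now \eqref{eq:factor} and Corollary \ref{cor:FP} give
\begin{align*}
\int I_aG\,I_bH\,I_{2m-a-b}\nu&\le C\|WZ^aI_aG\|_2\|Z^bI_bH\|_2\\
&\le C\|W\|_*\|Z^aI_aG\|_{\cM}\|H\|_2\le C\|G\|_{\cM}\|H\|_2 .
\end{align*}
Similarly, the Cauchy--Schwarz inequality for the measure $SZ^{m-1}dx$ gives
\[
\int S\Phi\,I_{m+1}\nu\le C\int\Phi W\,SZ^{m-1}\le C[SZ^{m-1}]\,\|\Phi\|_*\|W\|_*\le C\|S\|_{\cK}\|\Phi\|_* .\qedhere
\]
\end{proof}

\subsection{A normal form and its scaling invariance}\label{sec:normal}
Let
\[
\mathcal I=\{(i,j):\ 1\le i\le m,\ \ 0\le j\le m-1,\ \ i+j\ge m\}.
\]
The only pair in $\mathcal I$ with $j=0$ is $(m,0)$. We consider bilinear forms
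\[
T(v,\var)=\sum_{(i,j)\in\mathcal I}\int\langle A_{ij}\na^iv,\na^j\var\rangle
\]
on $\R^n$-valued functions, where each $A_{ij}(x)$ is a linear map.

\begin{definition}
$T$ is \emph{$\ep$-admissible} on a ball $B$ if there are $G,S\ge0$ on $\R^N$, with $\|G\|_{\cM}\le\ep$ and $\|S\|_{\cK}\le\ep$ ($S=0$ if $m=1$), such that
\begin{align}
|A_{ij}|&\le I_{i+j-m}G&&\text{a.e. in }B,\label{eq:A1}\\
|T(\psi\xi,\xi)|&\le|\xi|^2\int S\,|\na^{m-1}\psi|&&\text{for all }\psi\in C_c^\infty(B,\R),\ \xi\in\R^n.\label{eq:A2}
\end{align}
\end{definition}

\begin{lemma}\label{lem:normal}
Under \eqref{eq:coeff} there is a form $T$, which is $C\theta$-admissible on $B_{15/16}$, such that every weak solution $u\in W^{m,2}$ of \eqref{eq:system} satisfies
\begin{equation}\label{eq:weak}
\int u\cdot\De^m\var=T(u,\var)+\int f\cdot\var\qquad\text{for all }\var\in C_c^\infty(B_{15/16},\R^n).
\end{equation}
\end{lemma}
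\begin{proof}
Tested with $\var$, the two sums in \eqref{eq:system} become finite sums of pairings $\langle b,\na u\otimes\na^\ell\var\rangle$ with $0\le\ell\le2m-2$ and $\|b\|_{\cM^{\ell+1-m}}\le C\theta$. Here $\ell=2l$ for $V_l$ and $\ell=2l+1$ for $w_l$.

If $\ell<m-1$, write $b=\sum_{|\gamma|=m-1-\ell}\pa^\gamma b_\gamma$. The pairing is defined by moving $\pa^\gamma$ onto $\na u\otimes\na^\ell\var$. This produces terms with $i\ge1$, $j\ge\ell$ and $i+j=m$, whose coefficients are bounded by $C\sum|b_\gamma|$.

If $\ell\ge m-1$, move $\ell+1-m$ derivatives from $\var$ onto $b\na u$. This produces terms with $j=m-1$ and $1\le i\le\ell+2-m\le m$. Let $\zeta\in C_c^\infty(B_1)$ equal $1$ on $B_{15/16}$. On that ball the coefficients are bounded by
\[
C|\na^{\ell+2-m-i}(\zeta b)|\le CI_{i-1}|\na^{\ell+1-m}(\zeta b)| .
\]
So \eqref{eq:A1} holds, with $G$ a constant times the sum of all the functions $|b_\gamma|$ and $|\na^{\ell+1-m}(\zeta b)|$.

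Terms with $j=0$ come only from $V_0$. Since $\Omega$ is antisymmetric,
\[
T(\psi\xi,\xi)=\langle\xi^TV_0\,\xi,d\psi\rangle=\langle\xi^TF\xi,d\psi\rangle .
\]
For $m\ge2$ write $F=\sum_{|\gamma|=m-2}\pa^\gamma F_\gamma$. Then \eqref{eq:A2} holds with $S=C\sum|F_\gamma|$.
\end{proof}

From now on we use only \eqref{eq:weak} and admissibility, which is preserved by two operations.

\emph{Scaling.} Let $B_R(x_0)\subset B_{15/16}$. Then $u(x_0+R\,\cdot)$ satisfies \eqref{eq:weak} with $A_{ij},G,S,f$ replaced by
\[
R^{2m-i-j}A_{ij},\qquad R^mG,\qquad R^{m+1}S,\qquad R^{2m}f,
\]
all evaluated at $x_0+Rx$. The norms $\|G\|_{\cM}$ and $\|S\|_{\cK}$ do not change. We may also subtract constants from $u$, because $i\ge1$.

\emph{Mollification.} Let $\eta_\kappa\ge0$ be an even mollifier supported in $B_\kappa$, $\kappa<1/16$, and let $T_\kappa$ have coefficients $\eta_\kappa*A_{ij}$. If $T$ is $\ep$-admissible on $B_{15/16}$, then $T_\kappa$ is $\ep$-admissible on $B_{7/8}$, with the functions $\eta_\kappa*G$ and $\eta_\kappa*S$. This follows from Minkowski's inequality and the identity $T_\kappa(\psi\xi,\xi)=T((\eta_\kappa*\psi)\xi,\xi)$.

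Finally, \eqref{eq:A1} and \eqref{eq:hedberg} with $\tau=m$ show that, a.e.\ in $B$,
\begin{equation}\label{eq:AE}
|A_{ij}|\le C\ep E^{2m-i-j}\qquad\text{whenever }E^{2m}\ge M(G^2/\ep^2).
\end{equation}

\begin{lemma}\label{lem:bounded}
Let $T$ be $\ep$-admissible on $B_{7/8}$. For $v\in W^{m,2}(B_1)$ and $\var\in C_c^\infty(B_{3/4})$,
\[
|T(v,\var)|\le C\ep\|v\|_{W^{m,2}(B_1)}\|\var\|_Y .
\]
\end{lemma}
\begin{proof}
After a cut-off we may assume that $v$ has compact support, so that $|\na^iv|\le CI_{m-i}|\na^mv|$. Let $E^{2m}=M(G^2/\ep^2)$. By \eqref{eq:AE}, a term with $j\ge1$ is at most
\[
C\ep\,\big\|E^{m-i}I_{m-i}|\na^mv|\big\|_2\,\big\|E^{m-j}I_{m-j}|\na^m\var|\big\|_2 .
\]
Since $m-i<m$ and $m-j<m$, we can apply \eqref{eq:SW} with $\beta=2m$ and $s=2$. The term $(m,0)$ is at most $\|\na^mv\|_2\|G\var\|_2\le\ep\|\na^mv\|_2\|\var\|_*$.
\end{proof}

\subsection{A truncated fundamental solution}
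The fundamental solution of $\De^m$ is $c|x|^{2m-N}$ if $N>2m$, and $c\log|x|$ if $N=2m$. Let $\Gamma$ be its product with a radial function in $C_c^\infty(B_1)$ that equals $1$ near $0$. Then $\De^m\Gamma=\delta_0-\rho$, where $\rho\in C_c^\infty(B_1)$ and $\int\rho=1$. The function $K=x\cdot\na\Gamma+(N-2m)\Gamma$ is constant near $0$, so $K\in C_c^\infty(B_1)$. Set
\[
\Gamma_t=t^{2m-N}\Gamma(\cdot/t),\qquad K_t=t^{2m-N}K(\cdot/t),\qquad\rho_t=t^{-N}\rho(\cdot/t).
\]
Then $t\pa_t\Gamma_t=-K_t$, and therefore
\begin{equation}\label{eq:Gamma}
\De^m\Gamma_t=\delta_0-\rho_t,\qquad t\pa_t\rho_t=\De^mK_t .
\end{equation}
Moreover, uniformly in $t$,
\begin{equation}\label{eq:kernel}
|\na^l\Gamma_t(x)|\le C|x|^{2m-l-N}\qquad(1\le l\le2m-1).
\end{equation}

\section{Estimates for the adjoint system}\label{sec:adjoint}
In Propositions \ref{prop:critical} and \ref{prop:parametrix}, $T$ is $\ep$-admissible on $B_{7/8}$ and has smooth coefficients there. No constant depends on this smoothness. We write
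\[
T^*\var=\sum_{(i,j)\in\mathcal I}(-1)^i\operatorname{div}^i(A_{ij}^T\na^j\var),\qquad L^*=\De^m-T^* .
\]

\subsection{The critical estimate}

\begin{proposition}\label{prop:critical}
There are $\ep_0,C>0$, depending only on $m,n,N$, such that the following holds for $\ep\le\ep_0$. If $\var\in C_c^\infty(B_{3/4},\R^n)$ and
\[
\Big|\int v\cdot L^*\var\Big|\le\Lambda\|v\|_{W^{1,1}}\qquad\text{for all }v\in C_c^\infty(B_{7/8},\R^n),
\]
then $\|\var\|_Y\le C\Lambda$.
\end{proposition}
\begin{proof}
Put $H=|\na^m\var|$, so that $|\na^j\var|\le CI_{m-j}H$.

\textbf{Step 1.} Energy estimate.
Take $v=\var$. Lemma \ref{lem:bounded} and Poincar\'e's inequality give
\begin{equation}\label{eq:energy}
\|H\|_2\le C\ep\|\var\|_Y+C\Lambda .
\end{equation}

\textbf{Step 2.} A differential inequality in the scale.
Let $\var_t=\rho_t*\var$. Fix $x\in B_{3/4}$ and $0<t\le1/8$, and put
\[
B=B_t(x),\qquad\xi=\var_t(x),\qquad v=K_t(x-\cdot)\,\xi .
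\]
Then $v\in C_c^\infty(B)$ and $|\na^iv|\le Ct^{2m-N-i}|\xi|$. By \eqref{eq:Gamma},
\begin{equation}\label{eq:ode}
\tfrac12\,t\pa_t|\var_t(x)|^2=\int v\cdot\De^m\var=T(v,\var-\xi)+T(v,\xi)+\int v\cdot L^*\var .
\end{equation}
We bound the absolute value of each term on the right. The last one is at most $C\Lambda t^{2m-1}|\xi|$.

For every $y\in B$ we have $|\xi|\le CM\var(y)$. Hence the antisymmetry condition \eqref{eq:A2} gives
\[
|T(v,\xi)|\le C|\xi|\,t^{m+1}\fint_BS\,M\var .
\]

A term of $T(v,\var-\xi)$ with $j\ge1$ is at most
\[
C|\xi|\,t^{2m-i}\fint_BI_{i+j-m}G\cdot I_{m-j}H .
\]
For the term $(m,0)$ we use $\int\rho_t=1$. For $y\in B$ it gives
\begin{align*}
|\var(y)-\xi|&\le C\fint_B|\var(y)-\var(z)|\,dz\\
&\le C\int_B\frac{|\na\var(z)|}{|y-z|^{N-1}}\,dz\le Ct^{1/2}\int_B\frac{|\na\var(z)|}{|y-z|^{N-1/2}}\,dz .
\end{align*}
By Fubini's theorem, this term is therefore at most
\[
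C|\xi|\,t^m\fint_BG\,|\var-\xi|\le C|\xi|\,t^{m+1/2}\fint_BI_{1/2}G\cdot I_{m-1}H .
\]

\textbf{Step 3.} Conclusion.
Each bound in Step 2 carries a factor $|\xi|=|\var_t(x)|$. Divide \eqref{eq:ode} by $(|\var_t(x)|^2+\tau)^{1/2}$, integrate over $(0,1/8)$ with respect to $dt/t$, and let $\tau\downarrow0$. We have $\var_t(x)\to\var(x)$ as $t\to0$, and $|\var_{1/8}(x)|\le C\|\var\|_1\le C\|H\|_2$. By \eqref{eq:riesz} we obtain, in $B_{3/4}$,
\begin{align*}
|\var|\le{}&C\sum_{(i,j)\in\mathcal I,\ j\ge1}I_{2m-i}(I_{i+j-m}G\cdot I_{m-j}H)+CI_{m+1/2}(I_{1/2}G\cdot I_{m-1}H)\\
&+CI_{m+1}(S\,M\var)+C\Lambda+C\|H\|_2 .
\end{align*}
The term with $S$ is absent if $m=1$. The pairs $(a,b)=(i+j-m,\,m-j)$ with $j\ge1$, and the pair $(\frac12,m-1)$, satisfy the hypotheses of \eqref{eq:bil1}. Lemmas \ref{lem:bilinear} and \ref{lem:max} thus give
\[
\|\var\|_*\le C\ep\|\var\|_Y+C\Lambda+C\|H\|_2 .
\]
Together with \eqref{eq:energy} this yields $\|\var\|_Y\le C\ep\|\var\|_Y+C\Lambda$. Since $\|\var\|_Y<\infty$, the first term on the right can be absorbed.
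\end{proof}

\subsection{Construction of test functions}

\begin{proposition}\label{prop:parametrix}
Let $1<p<\infty$, $1\le k\le m+1$ and
\begin{equation}\label{eq:equality}
\frac1q=\frac1p-\frac{2m-k}N>\frac{k-1}{2m}.
\end{equation}
There are $\ep_1,C>0$, depending only on $m,n,N,p,k$, such that the following holds for $\ep\le\ep_1$. Given $g\in C_c^\infty(B_{1/2},\R^n)$ and $|\gamma|=k$, there exist $\var,e\in C_c^\infty(B_{3/4},\R^n)$ with
\[
L^*\var=\pa^\gamma g-e,\qquad\|\var\|_{p'}\le C\|g\|_{q'},\qquad\|e\|_\infty\le C\big(\|g\|_1+\ep\|g\|_{q'}\big).
\]
\end{proposition}
\begin{proof}
Assume $\|g\|_{q'}=1$. Let $t_\nu=\frac1{16}(\nu+1)^{-2}$, and define
\[
\var_0=\Gamma_{t_0}*\pa^\gamma g,\qquad\var_{\nu+1}=\Gamma_{t_{\nu+1}}*T^*\var_\nu\quad(\nu\ge0).
\]
Since $\sum t_\nu<1/8$, every $\var_\nu$ lies in $C_c^\infty(B_{5/8})$. We shall take
\begin{equation}\label{eq:series}
\var=\sum_{\nu\ge0}\var_\nu,\qquad e=\rho_{t_0}*\pa^\gamma g+\sum_{\nu\ge0}\rho_{t_{\nu+1}}*T^*\var_\nu .
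\end{equation}

\textbf{Step 1.} Choice of exponents.
For $0\le\lambda\le2m-k$ define $s\in[q',p']$ and $\sigma(\lambda)$ by
\[
\frac1s=\frac1{p'}+\frac\lambda N=\frac1{q'}-\frac{2m-k-\lambda}N,\qquad\sigma(\lambda)=\frac{2m}s-\lambda .
\]
We have $\sigma(0)=2m/p'>0$, and $\sigma(2m-k)=k-2m/q<1$ by \eqref{eq:equality}. By continuity we can fix $\lambda$ with $0<\sigma(\lambda)<1$. Then
\begin{equation}\label{eq:window}
-\frac{2m}{s'}<\lambda-l<\frac{2m}s\qquad\text{for }l=0,1,\dots,2m-1 .
\end{equation}

\textbf{Step 2.} Choice of the weight.
Fix any $f_0$ with $\|f_0\|_p\le1$, and let
\[
Z=1_{B_1}+(G/\ep)^{1/m}+|g|^{q'/N}+|f_0|^{p/N},\qquad E=(M(Z^{2m}))^{1/(2m)} .
\]
The last two summands of $Z$ lie in the unit ball of $L^N$. As $N\ge2m$, H\"older's inequality gives $[Z^{2m}]\le C$. So Lemma \ref{lem:weight} applies with $\beta=2m$, and its constants do not depend on $G,g,f_0$.

Put $\|h\|_{(l)}=\|E^{\lambda-l}h\|_s$. For integers $0\le j\le l\le2m-1$ we claim that
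\begin{equation}\label{eq:w1}
\|\na^{2m-l+j}(\Gamma_t*h)\|_{(j)}\le C\|h\|_{(l)},\qquad\|h\|_{L^1(B_1)}\le C\|h\|_{(l)} .
\end{equation}
If $j<l$, the first bound follows from \eqref{eq:kernel}, \eqref{eq:SW} and \eqref{eq:window}. If $j=l$, each component of $\na^{2m}(\Gamma_t*h)$ is, up to sign, a product of Riesz transforms applied to $h-\rho_t*h$. We then use $|\rho_t*h|\le CMh$ and $E^{(\lambda-l)s}\in A_s$. The second bound is H\"older's inequality, since $\|E^{l-\lambda}\|_{L^{s'}(B_1)}\le C$ by \eqref{eq:E}, \eqref{eq:window} and $E\ge1$ on $B_1$.

By \eqref{eq:AE}, for $h$ supported in $B_{7/8}$,
\begin{equation}\label{eq:w2}
\|A_{ij}^Th\|_{(2m-i)}\le C\ep\|h\|_{(j)} .
\end{equation}
Finally, $E\ge Z$ and $0\le\lambda\le2m-k$ imply $E^{\lambda+k-2m}|g|\le|g|^{q'/s}$ and $E^{-\lambda}|f_0|\le|f_0|^{p/s'}$. Hence
\begin{equation}\label{eq:w3}
\|g\|_{(2m-k)}\le1,\qquad\int|f_0||h|\le\|h\|_{(0)} .
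\end{equation}

\textbf{Step 3.} Summation.
Let $D_\nu=\sum_{j=0}^{m-1}\|\na^j\var_\nu\|_{(j)}$. Since $m-1\le2m-k\le 2m-1$, \eqref{eq:w1} and \eqref{eq:w3} give $D_0\le C$. By \eqref{eq:w2} and \eqref{eq:w1} with $l=2m-i$, we have $D_{\nu+1}\le C\ep D_\nu$. For small $\ep_1$ it follows that $D_\nu\le C2^{-\nu}$.

Thus $\sum\var_\nu$ converges in $W^{m-1,1}$, and $\int|f_0||\var|\le C$ by \eqref{eq:w3}. The function $\var$ does not depend on $f_0$, so $\|\var\|_{p'}\le C$.

Next, \eqref{eq:w1} and \eqref{eq:w2} give $\|A_{ij}^T\na^j\var_\nu\|_1\le C\ep2^{-\nu}$. So for every $d\ge0$,
\[
\|\na^d(\rho_{t_{\nu+1}}*T^*\var_\nu)\|_\infty\le C_d\,\ep\,2^{-\nu}t_{\nu+1}^{-N-m-d}.
\]
The right side is summable in $\nu$. Hence $e$ is smooth and satisfies the stated bound. By \eqref{eq:Gamma} and \eqref{eq:series}, $\De^m\var=\pa^\gamma g+T^*\var-e$ in the sense of distributions. The operator $T^*$ has order at most $2m-1$, so $L^*$ is elliptic with smooth coefficients. Therefore $\var$ is smooth.
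\end{proof}

\subsection{Testing the system}

\begin{lemma}\label{lem:test}
Let $p,k,q,g,\gamma$ be as in Proposition \ref{prop:parametrix}. Let $T$ be $\ep$-admissible on $B_{15/16}$ with $\ep\le\min\{\ep_0,\ep_1\}$; its coefficients need not be smooth. Let $\var_\kappa,e_\kappa$ be the functions given by that proposition for $T_\kappa$. If $u\in W^{m,2}(B_1)$ and $f\in L^1(B_1)$ satisfy \eqref{eq:weak}, then
\begin{equation}\label{eq:rep}
\int u\cdot\pa^\gamma g=\lim_{\kappa\to0}\int(f\cdot\var_\kappa+u\cdot e_\kappa).
\end{equation}
\end{lemma}
\begin{proof}
By \eqref{eq:weak},
\[
\int u\cdot(\pa^\gamma g-e_\kappa)=\int u\cdot\De^m\var_\kappa-T_\kappa(u,\var_\kappa)=\int f\cdot\var_\kappa+(T-T_\kappa)(u,\var_\kappa).
\]
The functions $\pa^\gamma g-e_\kappa$ are uniformly bounded, so $\sup_\kappa\|\var_\kappa\|_Y<\infty$ by Proposition \ref{prop:critical}. By Lemma \ref{lem:bounded}, the functionals $v\mapsto(T-T_\kappa)(v,\var_\kappa)$ are then uniformly bounded on $W^{m,2}(B_1)$.

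They tend to zero for each $v\in C^\infty(\overline{B_1})$. Indeed, $\var_\kappa$ is bounded in $W^{m,2}$, and $\eta_\kappa*A_{ij}\to A_{ij}$ in $L^2(B_{3/4})$, because $A_{ij}\in L^2(B_{15/16})$ by \eqref{eq:A1} and Adams' theorem. By density they tend to zero for $v=u$ as well.
\end{proof}

\section{H\"older continuity via decay estimates}\label{sec:holder}

\begin{lemma}[Decay estimate]\label{lem:decay}
There are $\ep_2,C>0$, depending only on $m,n,N$, with the following property. Let $T$ be $\ep$-admissible on $B_{15/16}$ with $\ep\le\ep_2$, and let $u\in W^{m,2}(B_1)$ satisfy \eqref{eq:weak}. Then for $0<\tau\le1/2$,
\[
\int_{B_\tau}|\na u|\le C(\tau^N+\ep)\int_{B_1}|u|+C[f1_{B_1}] .
\]
\end{lemma}
\begin{proof}
Take $k=1$, $q=4m$ and $\frac1p=\frac1{4m}+\frac{2m-1}N<1$. Apply Lemma \ref{lem:test} with $|\gamma|=1$ and $g\in C_c^\infty(B_\tau)$, $|g|\le1$. Then $\|e_\kappa\|_\infty\le C(\tau^N+\ep)$. Moreover, $\pa^\gamma g-e_\kappa$ satisfies the hypothesis of Proposition \ref{prop:critical} with $\Lambda=C$, so $\|\var_\kappa\|_*\le C$. Consequently
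\[
\int|f||\var_\kappa|\le\Big(\int_{B_1}|f|\Big)^{1/2}\Big(\int|\var_\kappa|^2|f|\Big)^{1/2}\le C[f1_{B_1}] .
\]
Insert both bounds in \eqref{eq:rep} and take the supremum over $g$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:holder}]
By Lemma \ref{lem:normal} we may assume \eqref{eq:weak} with an $\ep$-admissible form. Let $Q=\|f\|_{M^{1,N-2m+\alpha}(B_1)}$. For $x_0\in B_{1/2}$ put
\[
\Phi(r)=r^{1-N}\int_{B_r(x_0)}|\na u| .
\]
For $R\le1/4$, rescale $B_R(x_0)$ to $B_1$ as in Section \ref{sec:normal}. The new source term $f_R$ satisfies $[f_R1_{B_1}]\le R^\alpha Q$.

Lemma \ref{lem:decay} with $R=1/4$ and $\tau=1/2$ gives $\Phi(1/8)\le C(\|u\|_{L^1(B_1)}+Q)$. For general $R$ and $\tau$, we first subtract the mean value of $u$ and use Poincar\'e's inequality. This gives
\[
\Phi(\tau R)\le C_1(\tau+\ep\tau^{1-N})\Phi(R)+C_1\tau^{1-N}R^\alpha Q,\qquad C_1=C_1(m,n,N).
\]
Choose $\tau$ with $4C_1\tau\le\tau^\alpha$, and then require $\ep\le\tau^N$. We obtain
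\[
(\tau R)^{-\alpha}\Phi(\tau R)\le\tfrac12R^{-\alpha}\Phi(R)+CQ .
\]
By iteration, $\Phi(r)\le Cr^\alpha(\|u\|_{L^1(B_1)}+Q)$ for all $r\le1/8$ and $x_0\in B_{1/2}$. Morrey's Dirichlet growth theorem completes the proof.
\end{proof}

\section{Optimal local estimates}\label{sec:optimal}

\subsection{Proof of Theorem \ref{thm:main}}
We first reduce to the case \eqref{eq:equality}. If $\frac1p-\frac{2m-k}N>\frac{k-1}{2m}$, we increase $q$ until equality holds. Otherwise we increase $q$, if necessary, so that $\frac{k-1}{2m}<\frac1q<\frac k{2m}$. Then $\frac1{\tilde p}=\frac1q+\frac{2m-k}N$ defines an exponent $\tilde p\in(1,p)$, and we replace $p$ by $\tilde p$.

Now let $g\in C_c^\infty(B_{1/2},\R^n)$ and $|\gamma|=k$. If $\theta$ is small, Lemmas \ref{lem:normal} and \ref{lem:test} and the bounds in Proposition \ref{prop:parametrix} give
\[
\Big|\int u\cdot\pa^\gamma g\Big|\le C\big(\|f\|_{L^p(B_1)}+\|u\|_{L^1(B_1)}\big)\|g\|_{q'} .
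\]
Hence $\na^ku\in L^q(B_{1/2})$, with the corresponding bound. Estimate \eqref{eq:main} follows from
\[
\|u\|_{W^{k,q}(B_{1/2})}\le C\big(\|\na^ku\|_{L^q(B_{1/2})}+\|u\|_{L^1(B_{1/2})}\big).
\]
This proves the theorem. \qed

\begin{remark}
Let $f\in L^p$ with $\alpha=2m-N/p\in(0,1)$, and let $k,q$ be as in Theorem \ref{thm:main}. The proof above used only \eqref{eq:weak}, so it applies to $u(x_0+2r\,\cdot)-u(x_0)$. Together with Theorem \ref{thm:holder} it gives, for $x_0\in B_{1/4}$ and $r\le1/8$,
\[
r^k\Big(\fint_{B_r(x_0)}|\na^ku|^q\Big)^{1/q}\le Cr^\alpha\big(\|f\|_{L^p(B_1)}+\|u\|_{L^1(B_1)}\big).
\]
This extends the decay estimate of \cite[Theorem 1.1]{GXZ} to $N\ge2m$. For $m=1$, $k=2$ and $q=2p/N$ it is the Morrey estimate of \cite{Sh}.
\end{remark}

\subsection{Sharpness}\label{sec:sharp}
The first inequality in \eqref{eq:range} is necessary already for $\De^mu=f$. To see this, apply \eqref{eq:main} to $u=\psi(\cdot/r)$ with a fixed $0\neq\psi\in C_c^\infty(B_1)$, and let $r\to0$.

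The other assertions follow from one family of solutions with $f=0$. Identify the target $\R^2$ with $\mathbb C$, and let $J\in so(2)$ be multiplication by $\mathrm i$. For $2\le D\le N$ let $r=|(x_1,\dots,x_D)|$, and for a positive function $h(r)$ put
\[
u=(x_1+\mathrm ix_2)\,h(r),\qquad V=-\frac{h''+(D+1)h'/r}{h}\,J\,(x_1dx_2-x_2dx_1).
\]
Since $(x_1\pa_2-x_2\pa_1)u=\mathrm iu$, we have $\De u=\langle V,du\rangle$ for $r>0$. In each case below $u\in W^{2,1}\cap W^{m,2}(B_1)$. So the identity holds weakly in $B_1$, and
\[
\De^mu=\De^{m-1}\langle V,du\rangle .
\]
This is \eqref{eq:system} with $V_{m-1}=V$ and all other coefficients zero. As $V$ is antisymmetric, the case $m=1$ is included, and $\theta=\|V\|_{\cM^{m-1}}$.

\begin{example}[The barrier is not attained]
Let $D=2m$ and $h=\log(R/r)$ with $R$ large. Then $|\na^lV|\le Cr^{-1-l}/\log(R/r)$. For functions of $x_1,\dots,x_{2m}$ alone, the $\cM$ norm on $B_1$ is controlled by the $L^2$ norm on the unit ball of $\R^{2m}$. Hence $\theta\le C(\log R)^{-1/2}$, which is as small as we like.

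On the other hand, $\na u$ is unbounded. For $k\ge2$, $\na^ku$ is nonzero and homogeneous of degree $1-k$ in $x_1,\dots,x_{2m}$, so $\na^ku\notin L^{2m/(k-1)}(B_{1/2})$. Thus the second inequality in \eqref{eq:range} is necessary. Non-Lipschitz solutions for $N=2m$ and $m=1,2$ were given in \cite{ST,GXZ1}.
\end{example}

\begin{example}[No derivatives of order $m+2$]
Let $D=N$ and $h=1+\tau h_0$, where $h_0\in C_c^{m+1}((\frac14,\frac12))$ is not in $W^{m+2,1}$ and $\tau>0$ is small. Then $\theta\le C\tau$, but $u\notin W^{m+2,1}(B_{1/2})$. This is a variant of the example in \cite[Section 4]{GXZ}.
\end{example}

\begin{example}[Smallness is needed]
Let $D=N>2m$ and $h=r^{\sigma-1}$ with $0\le\sigma<1$. Then
\[
V=(1-\sigma)(N+\sigma-1)\,r^{-2}J\,(x_1dx_2-x_2dx_1).
\]
Since $|x|^{-m}\in\cM$, we get $\theta\le C(1-\sigma)$. The solution $u$ is homogeneous of degree $\sigma$. For $\sigma=0$ it is discontinuous, and $\na u\notin L^N(B_{1/2})$. Letting $\sigma\to1$ shows that the constant $\ep$ in Theorem \ref{thm:holder} must depend on $\alpha$ when $N>2m$.
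\end{example}

\end{document}
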